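# Singular vectors of critical sparse rectangular matrices: a short proof of the phase diagram

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dumitriu and Wang recently determined the phase diagram of the centered bi-adjacency matrix of the bipartite Erdős–Rényi graph at logarithmic degree. Bulk singular vectors are delocalized, outliers are located by extreme degrees and are semilocalized, and outliers appear at explicit thresholds. We give a short proof of these theorems. In the bulk, the spectral gap of the graph gives a local law on average, and sampling second neighborhoods makes it entrywise. At both edges, one change of basis reduces the problem to a diagonal matrix. The argument uses neither typical vertices, nor pruning, nor regularized nonbacktracking matrices, and it improves several error terms.

## 1. Introduction

When the mean degree of a random graph drops to order $\log N$, degrees stop concentrating uniformly, and the exceptional ones create eigenvalues outside the bulk. Alt, Ducatez and Knowles described this for $\mathbb G(N,d/N)$ [ADK1, ADK2]. Dumitriu and Wang [DW] treated the bipartite graph, whose spectrum also has a left edge.

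Their proof meets two obstacles. In the bulk, the equation for the resolvent is unstable in $\ell^\infty$, which they overcome by a theory of typical vertices. At the left edge, rows of high degree destroy the positivity of a quadratic form. They remove those rows and invoke a new nonbacktracking bound for the resulting dependent matrix [W]. We avoid both constructions.

1. *Bulk delocalization.* The resolvent equation is stable in $\ell^2$, because the graph is an expander. Each vertex has about $d^2\gg\log N$ second neighbors, which is enough to turn an average bound into a bound at every vertex.
2. *Edge semilocalization.* Weighted nonbacktracking walks from the vertices of unusual degree give a triangular change of basis that nearly block-diagonalizes the matrix. Rows of high degree are then handled by counting dimensions.
3. *Transition boundaries.* These follow from an eigenvalue count and binomial tails.

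We recover all seven theorems of [DW, Section 1]. We do not reprove the auxiliary lemmas there on isolated vertices and tuning forks, and we prove the local law only for the graph.

### 1.1 Bipartite Erdős–Rényi graph

Let $V=V_1\sqcup V_2$, with $|V_1|=n=\lfloor\gamma m\rfloor$, $|V_2|=m$, $N=n+m$ and $1\le\gamma\le\gamma_0$. Each pair in $V_1\times V_2$ is an edge independently with probability $p=d/\sqrt{mn}$. Let $A$ be the adjacency matrix and $H=(A-\mathbb EA)/\sqrt d$. The top $m$ eigenvalues $\lambda_1\ge\dots\ge\lambda_m\ge0$ of $H$ are the singular values of its off-diagonal block. Put
$$\vartheta=\gamma^{1/4},\quad c_1=\vartheta^{-2},\quad c_2=\vartheta^2,\quad \lambda_{\rm L}=\vartheta-\vartheta^{-1},\quad\lambda_{\rm R}=\vartheta+\vartheta^{-1}.$$
Write $\bar\jmath=3-j$. For $x\in V_j$, the subscripts $x$ and $\bar x$ on a class-dependent quantity mean $j$ and $\bar\jmath$. Let $D_x$ be the degree of $x$, and set
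$$\alpha_x=D_x/d,\qquad u_x=\alpha_x-c_x,\qquad \varepsilon=\sqrt{\log N}/d .$$

**Assumption 1.1.** $C_0\sqrt{\log N}\le d\le B\log N$, where $B$ is fixed and $C_0$ is large.

The abbreviation *w.o.p.* means with probability at least $1-N^{-\nu}$ for large $N$, for any prescribed $\nu$. Constants, including $C_0$, may depend on $\nu$. The lower bound on $d$ in [DW] is larger by a factor $\log\log N$.

### 1.2 Bulk delocalization

**Theorem 1.2 (Delocalized phase).** Fix $0<\kappa<\vartheta^{-1}$. W.o.p., every unit eigenvector $w$ of $H$ with eigenvalue satisfying $\lambda_{\rm L}+\kappa\le|\lambda|\le\lambda_{\rm R}-\kappa$ has $\|w\|_\infty^2\le N^{-1+\kappa}$.

### 1.3 Edge semilocalization

The map $\Lambda(u)=(c_1+c_2+u+1/u)^{1/2}$ increases from $[1,\infty)$ onto $[\lambda_{\rm R},\infty)$. For $\gamma>1$, it also increases from $[-c_2,-1]$ onto $[0,\lambda_{\rm L}]$. Denote its inverse by $u(\lambda)$. Put $\Lambda_x=\Lambda(u_x)$ if $|u_x|>1$; any condition on $\Lambda_x$ includes this requirement.

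Let $\sigma=\sigma(\lambda)=1\wedge\operatorname{dist}(\lambda,\{\lambda_{\rm L},\lambda_{\rm R}\})$. Fix $\lambda_0>0$, and let $C_1$ be a large constant. We call $\lambda$ *exterior* if $\sigma\ge C_1\sqrt\varepsilon$ and one of the following holds.

- **(R)** $\lambda>\lambda_{\rm R}$. Put $\mathcal N(\lambda)=\#\{j\le m:\lambda_j>\lambda\}$ and $\mathcal N_0(\lambda)=\#\{x:\Lambda_x>\lambda\}$.
- **(L)** $\gamma>1$ and $b=d/\log N$ are fixed, and $\lambda_0\le\lambda<\lambda_{\rm L}$. Put $\mathcal N(\lambda)=\#\{j\le m:\lambda_j\le\lambda\}$ and $\mathcal N_0(\lambda)=\#\{x:\Lambda_x\le\lambda\}$.

Let $r=\lceil d^{1/4}\rceil$ and $\mathcal W_{\lambda,\Delta}=\{x:|\Lambda_x-\lambda|<\Delta\}$.

**Theorem 1.3 (Semilocalized phase).** W.o.p., the following hold for all exterior $\lambda$.

1. $\mathcal N(\lambda)$ lies between $\mathcal N_0(\lambda-\Delta)$ and $\mathcal N_0(\lambda+\Delta)$, where $\Delta=C\varepsilon/\sqrt\sigma$.
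2. Let $Hw=\lambda w$, $\|w\|=1$ and $0<\Delta\le\sigma$. The sum of $w_y^2$ over vertices $y$ farther than $r$ from $\mathcal W_{\lambda,\Delta}$ is at most $(C\varepsilon/(\sigma\Delta))^2$.

The next two corollaries put this in the form used in [DW]. There $\xi=\varepsilon\log d$ is at most $1$, and the location error is at least $\xi^{3/4}/\log d$.

**Corollary 1.4 (Locations of outliers).** Suppose $\xi\le1$.

1. Let $\Lambda^{\rm R}_1\ge\dots\ge\Lambda^{\rm R}_k$ be the values $\Lambda_x\ge\lambda_{\rm R}+\xi^{1/4}/8$. W.o.p., $|\lambda_i-\Lambda_i^{\rm R}|\le C\xi^{7/8}/\log d$ for $i\le k$, and $\lambda_i\le\lambda_{\rm R}+\xi^{1/4}$ for $i>k$.
2. Fix $\gamma>1$ and $d=b\log N$ with $b>\vartheta^{-2}$. Let $\Lambda^{\rm L}_1\le\dots\le\Lambda^{\rm L}_k$ be the values $\Lambda_x\le\lambda_{\rm L}-\xi^{1/4}/8$. With probability at least $1-CN^{-c}$, $|\lambda_{m+1-i}-\Lambda^{\rm L}_i|\le C\xi^{7/8}/\log d$ for $i\le k$, and $\lambda_{m+1-i}\ge\lambda_{\rm L}-\xi^{1/4}$ for $k<i\le m$.

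Define
$$I_j(u)=(c_j+u)\log(1+u/c_j)-u,\qquad \mathcal I(\lambda)=I_2(u(\lambda)),\qquad\rho(\lambda,b)=(1-b\,\mathcal I(\lambda))_+ .$$
The function $\mathcal I$ decreases on $[0,\lambda_{\rm L}]$, starting from $\vartheta^2$, and increases on $[\lambda_{\rm R},\infty)$. Also $I_2\le I_1$ on $[0,\infty)$.

**Corollary 1.5 (Singular vector semilocalization).** Put $\lambda_*=\lambda-C\varepsilon/\sigma$ in case (R), and $\lambda_*=\lambda+C\varepsilon/\sigma$ in case (L). W.o.p., all unit eigenvectors with exterior eigenvalue $\lambda$ satisfy, for $2\le q\le\infty$,
$$\|w\|_q^2\ge\tfrac12N^{2/q-1}\exp\Big[\big(1-\tfrac2q\big)\big(\min\{d\,\mathcal I(\lambda_*),\log N\}-Cd^{1/4}\log d\big)\Big].\tag{1.1}$$
If $d=b\log N$, then $\|w\|_q^2\ge N^{(2/q-1)\rho(\lambda,b)-o(1)}$ uniformly. If $d=o(\log N)$, then $\|w\|_\infty^2\ge(2N)^{-1}e^{d\mathcal I(\lambda_{\rm R})}$ in case (R).

In [DW], the shift in $\lambda_*$ is larger, and $\sqrt{d\log d}+\log\log N$ appears in place of $d^{1/4}\log d$.

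### 1.4 Transition boundaries

Fix $\gamma$ and let $d=b\log N$. Statements about the left edge assume $\gamma>1$. With $\sup\emptyset=0$, set
$$\lambda_{\rm R}(b)=\inf\{\lambda\ge\lambda_{\rm R}:b\mathcal I(\lambda)\ge1\},\qquad\lambda_{\rm L}(b)=\sup\{\lambda\in[0,\lambda_{\rm L}]:b\mathcal I(\lambda)\ge1\}.$$
These differ from $\lambda_{\rm R}$ and $\lambda_{\rm L}$ exactly when $b$ is below, respectively,
$$b^\star_{\rm R}=\frac1{(\vartheta^2+1)\log(1+\vartheta^{-2})-1},\qquad b^\star_{\rm L}=\frac1{(\vartheta^2-1)\log(1-\vartheta^{-2})+1}.$$

**Theorem 1.6 (Edge transitions).** Fix $b>0$.

1. For each $t>0$, we have $|\lambda_1-\lambda_{\rm R}(b)|\le t$ and $|\lambda_m-\lambda_{\rm L}(b)|\le t$ with probability at least $1-CN^{-c}$.
2. Fix $\lambda\in(\lambda_{\rm L}(b),\lambda_{\rm L})\cup(\lambda_{\rm R},\lambda_{\rm R}(b))$, and let $\delta_N\to0$ with $\delta_N/\varepsilon\to\infty$. W.o.p., $[\lambda-\delta_N,\lambda+\delta_N]$ contains $N^{\rho(\lambda,b)+o(1)}$ singular values, with a deterministic bound on the $o(1)$.

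### 1.5 Related literature

*Local laws.* Our comparison of minors and continuity argument follow [HKM, ADK2]. Deleting a small multiple of $d$ vertices at once is an idea of [ADK2]. Stability in $\ell^2$ through a spectral gap is familiar from [EKYY]. We combine it with sampling, which improves the error $\varepsilon^{2/3}$ of [DW] to $\varepsilon$. Alt and Wald [AW] have also studied the delocalized region of this model. Their text was not available to us, so our comparisons are with [DW].

*Degree-induced outliers.* The correspondence between degrees and outliers, and the radial profiles behind it, come from [ADK1, ADK2]. The bipartite version is in [DWWZ], under an extra condition at the left edge that [DW] removed. Semilocalization for inhomogeneous graphs is proved in [BK]. Our profiles are the radial ones, written as sums over walks so that no pruning is needed.

*The Bethe Hessian.* The matrix of Lemma 3.2 is a weighted Bethe Hessian [SKZ]. Determining its signature by continuity is the method of [BBK]. The use of imaginary parameters at the left edge is taken from [DZ].

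### 1.6 Notation and published inputs

Constants $C,c>0$ may depend on $\gamma_0,B,\nu,\kappa$, and in case (L) on $\gamma,b,\lambda_0$. They do not depend on $C_0$, so $C\varepsilon$ is as small as we wish. We often use $d^{-1/2}\le C\varepsilon$ and $\log N=d^2\varepsilon^2$. We write $H^{(T)}$ for the minor with $T$ deleted, $n_-$ for the number of negative eigenvalues, and $\|\cdot\|_{\max}$ for the largest modulus of an entry.

Let $\mathcal B_{(x,y),(y',v)}=H_{y'v}\mathbf 1_{y=y'}\mathbf 1_{v\ne x}$ be the nonbacktracking matrix of $H$, and $\varrho$ its spectral radius. Besides textbook facts, we use three results.

**(P1)** [BBK, Lemma 4.1]. Suppose $\zeta\in\mathbb C$ and $\zeta^2\neq H_{xy}^2$ for all $x,y$. Then $\zeta$ is an eigenvalue of $\mathcal B$ if and only if the following matrix is singular:
$$\mathbf 1_{x=y}\Big(1+\sum_v\frac{H_{xv}^2}{\zeta^2-H_{xv}^2}\Big)-\frac{\zeta H_{xy}}{\zeta^2-H_{xy}^2}.$$

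**(P2)** [DZ, Sections 4–5], applied to $(A-\mathbb EA)/\sqrt{np}$. For $t\ge0$, $\mathbb P(\varrho\ge1+t)\le CN^{3-c\sqrt d\log(1+t)}$. Thus $\varrho\le1+Cd^{-1/2}$ w.o.p. This concerns the original matrix, with independent entries.

**(P3)** [BBK, Theorem 2.2]. $\|H\|\le2\max_x(\sum_yH_{xy}^2)^{1/2}+\varrho+7\|H\|_{\max}$.

Since all degrees are at most $C\log N$ w.o.p., (P2) and (P3) give
$$\|H\|\le C\varepsilon\sqrt d\qquad\text{w.o.p.}\tag{1.2}$$

### 1.7 Organization

Section 2 treats the bulk, Section 3 the edges, and Section 4 the transitions. Appendix A proves the graph estimates used throughout.

## 2. The Delocalized Phase

### 2.1 Local law and bulk delocalization

Let $G=(H-z)^{-1}$. Let $\mathfrak m_1,\mathfrak m_2$ be the Marchenko–Pastur Stieltjes transforms solving $1/\mathfrak m_j=-z-c_j\mathfrak m_{\bar\jmath}$. For fixed $L\ge1$, put
$$\mathbf S=\{z:\ \lambda_{\rm L}+\kappa\le|\operatorname{Re}z|\le\lambda_{\rm R}-\kappa,\ \ N^{-1+\kappa}\le\operatorname{Im}z\le L\}.$$
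The product $\mathfrak q=\mathfrak m_1\mathfrak m_2$ satisfies $z\mathfrak m_j=-1-c_j\mathfrak q$ and $(\mathfrak q-1/\mathfrak q)^2=(z^2-\lambda_{\rm L}^2)(z^2-\lambda_{\rm R}^2)$. These give the standard bulk bounds
$$|\mathfrak m_j|\le C_*,\qquad|1-\mathfrak q^2|\ge1/C_*,\qquad|z+\alpha\mathfrak m_j|\ge c(1+\alpha)\quad(\alpha\ge0).\tag{2.1}$$
Here $C_*$ depends only on $\kappa$ and $\gamma_0$, while $c$ also depends on $L$. For the last bound, use $|z|\ge\kappa$ when $\alpha$ is small, and $\operatorname{Im}\mathfrak m_j\ge c$ otherwise.

**Theorem 2.1 (Local law).** W.o.p., for all $z\in\mathbf S$ and $x,y\in V$,
$$\Big|G_{xy}+\frac{\mathbf 1_{x=y}}{z+\alpha_x\mathfrak m_{\bar x}}\Big|\le C\varepsilon.\tag{2.2}$$

*Proof of Theorem 1.2.* Apply (2.2) with $\kappa/2$ and $\eta=N^{-1+\kappa/2}$. By (2.1), $w_x^2\le\eta\operatorname{Im}G_{xx}(\lambda+i\eta)\le C\eta$. ∎

Until the end of Section 2.3, fix $z\in\mathbf S$ and $K\ge1$. Constants may depend on $K$.

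### 2.2 Deleting vertices

Write $G^{(T)}=(H^{(T)}-z)^{-1}$. For fixed $T$ and $x\notin T$, let
$$G'=G^{(T\cup x)},\qquad\Gamma'=1\vee\|G'\|_{\max},\qquad h=(H_{yx})_{y\notin T\cup x}.$$

**Lemma 2.2.** W.o.p.,
$$\|G'h\|_\infty\le C\Gamma'd^{-1/2},\qquad\Big|h^{\mathsf T}G'h-\frac1d\sum_{y\sim x,\,y\notin T}G'_{yy}\Big|\le\frac{C\Gamma'}d.\tag{2.3}$$

*Proof.* Condition on $G'$. Call a pair of distinct vertices $a,b$ *large* if $|G'_{ab}|>\Gamma'N^{-\kappa/4}$. Ward's identity gives $\sum_b|G'_{ab}|^2\le\Gamma'^2N^{1-\kappa}$, so each vertex has at most $N^{1-\kappa/2}$ large partners.

A given vertex has $s$ large partners adjacent to $x$ with probability at most $(pN^{1-\kappa/2})^s$. The neighborhood of $x$ contains $s$ disjoint large pairs with probability at most $(p^2N^{2-\kappa/2})^s$. For a large constant $s$, w.o.p. neither happens for any vertex. A maximal matching then shows that the neighborhood contains at most $2s^2$ large pairs.

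Write $\sqrt d\,h=\mathbf a-p\mathbf e$, where $\mathbf a$ indicates the neighbors of $x$ and $\mathbf e$ the opposite class. Since $D_x\le C\log N$, the pairs that are not large contribute $O(\Gamma'N^{-\kappa/5})$. By Ward's identity, $p\|G'\mathbf e\|_\infty\le Cd\,\Gamma'N^{-\kappa/2}$, so the terms containing $\mathbf e$ are also negligible. Apart from the diagonal sum in (2.3), only $O(1)$ entries of $G'$ remain in each expression. ∎

The Schur complement identities are
$$1/G^{(T)}_{xx}=-z-h^{\mathsf T}G'h,\qquad G^{(T)}_{xb}=-G^{(T)}_{xx}(G'h)_b,\qquad G^{(T)}_{ab}-G'_{ab}=-(G'h)_a\,G^{(T)}_{xb}.$$
Suppose (2.3) holds and $\|G^{(T)}\|_{\max}\le2K$. The third identity gives $\Gamma'\le2K+C\Gamma'd^{-1/2}$, so $\Gamma'\le4K$. The second and third then give
$$|G^{(T)}_{xb}|\le Cd^{-1/2},\qquad|G^{(T)}_{ab}-G'_{ab}|\le C/d\qquad(a,b\notin T\cup x).\tag{2.4}$$
Now suppose $\|G\|_{\max}\le K$, and delete a set $T$ of at most $3\varepsilon d$ vertices one at a time, with (2.3) valid at each step. Induction using (2.4) gives
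$$|G_{ab}-G^{(T)}_{ab}|\le C|T|/d\le C\varepsilon\le K.\tag{2.5}$$

Next take $T=\emptyset$ in the first identity. W.o.p., if $\|G\|_{\max}\le K$, then for every $x$,
$$\frac1{G_{xx}}=-z-\frac1d\sum_{y\sim x}G_{yy}+O\Big(\frac{1+\alpha_x}d\Big).\tag{2.6}$$
Put $f_x=G_{xx}-\mathfrak m_x$. Since $(1+\alpha_x)/d\le C\varepsilon^2$, subtracting the equation for $\mathfrak m_x$ yields
$$f_x=G_{xx}\mathfrak m_x\Big(\frac1d\sum_{y\sim x}G_{yy}-c_x\mathfrak m_{\bar x}+O(\varepsilon^2)\Big).\tag{2.7}$$

### 2.3 From averages to entries

Let $\langle\cdot\rangle$ and $\langle\cdot\rangle_j$ denote averages over $V$ and $V_j$. Put $\phi=\max_j|\langle f\rangle_j|$.

**Lemma 2.3 (Second neighborhoods).** W.o.p., if $\|G\|_{\max}\le K$, then for every $x$,
$$\frac1{d^2}\sum_{y\sim x}\sum_{v\sim y}|f_v|\le C(1+\alpha_x)(\langle|f|\rangle+\varepsilon).$$

*Proof.* Condition on the neighborhood of $x$; this does not change the law of $H^{(x)}$. Put $k=\lceil\varepsilon d\rceil$, and split the neighborhood into at most $1+D_x/k$ blocks of size at most $k$.

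Fix a block $T$, and delete first $x$ and then the vertices of $T$. Lemma 2.2 applies unconditionally to the first deletion and conditionally to the others. For $v\notin T\cup x$, set
$$\beta_v=\min\{|G^{(T\cup x)}_{vv}-\mathfrak m_v|+C\varepsilon,\ K+C_*\}.$$
By (2.5), w.o.p. $|f_v|\le\beta_v\le|f_v|+2C\varepsilon$ whenever $\|G\|_{\max}\le K$.

The weights $\beta_v$ are bounded and independent of the edges from $T$ to $V\setminus(T\cup x)$. Bernstein's inequality therefore gives, w.o.p.,
$$\sum_{y\in T}\sum_{v\sim y,\,v\ne x}\beta_v\le2kp\sum_v\beta_v+C\log N .$$
Since $\log N\le kd\varepsilon$, the right side is at most $Ckd(\langle|f|\rangle+\varepsilon)$. The omitted terms $v=x$ contribute at most $Ck\le Ckd\varepsilon$. Sum over the blocks. ∎

**Proposition 2.4 (One-step improvement).** There is $\phi_0>0$, depending only on $\kappa$ and $\gamma_0$, such that w.o.p. the following holds. If $\|G\|_{\max}\le K$ and $\phi\le\phi_0$, then $\phi\le C\varepsilon$ and (2.2) holds at $z$.

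*Proof. Averages.* Apply $A/d=\mathbb EA/d+H/\sqrt d$ to the bounded vector $(G_{yy})_y$. By (1.2) and (2.7),
$$f_x=G_{xx}\mathfrak m_x\big(c_x\langle f\rangle_{\bar x}+e_x\big),\qquad\langle|e|^2\rangle^{1/2}\le C\varepsilon.\tag{2.8}$$
This needs no independence, because (1.2) is an operator bound. Averaging over $V_j$ gives
$$\langle f\rangle_j-c_j\mathfrak m_j^2\langle f\rangle_{\bar\jmath}=c_j\mathfrak m_j\langle f\rangle_1\langle f\rangle_2+O(\varepsilon).$$
The linear system on the left has determinant $1-\mathfrak q^2$. By (2.1), $\phi\le C'\phi^2+C\varepsilon$, where $C'$ depends only on $\kappa,\gamma_0$. Take $\phi_0=1/(2C')$. Then $\phi\le C\varepsilon$, and (2.8) gives $\langle|f|\rangle\le C\varepsilon$.

*Entries.* By (2.7) and $|f_y|\le C$,
$$|f_y|\le C\Big(|u_y|\wedge1+\frac1d\sum_{v\sim y}|f_v|+\varepsilon^2\Big).$$
Sum this over $y\sim x$. Lemma A.1(a) and Cauchy–Schwarz give $d^{-1}\sum_{y\sim x}(|u_y|\wedge1)\le C\varepsilon\sqrt{\alpha_x}$. Together with Lemma 2.3, this yields $d^{-1}\sum_{y\sim x}|f_y|\le C(1+\alpha_x)\varepsilon$. Hence (2.6) becomes
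$$1/G_{xx}=-z-\alpha_x\mathfrak m_{\bar x}+O((1+\alpha_x)\varepsilon).$$
The last bound in (2.1) now gives (2.2) on the diagonal. Off the diagonal, use (2.4). ∎

### 2.4 Continuity

*Proof of Theorem 2.1.* Enlarge $L$ so that $L\ge2/\phi_0$. Take $K=2+\sup|z+\alpha\mathfrak m_j|^{-1}$, with the supremum over $z\in\mathbf S$, $\alpha\ge0$ and $j$. W.o.p., Proposition 2.4 holds at all points of an $N^{-3}$-grid in $\mathbf S$.

Its hypotheses hold when $\operatorname{Im}z=L$, where $\|G\|$ and $|\mathfrak m_j|$ are at most $1/L$. Its conclusion gives $\|G\|_{\max}\le K-1$ and $\phi\le\phi_0/2$. The entries of $G$, the $\mathfrak m_j$, and the comparison terms in (2.2) are $CN^2$-Lipschitz. So the hypotheses pass to adjacent grid points, and (2.2) extends from the grid to $\mathbf S$. ∎

## 3. The Semilocalized Phase

We work on the event where Lemma A.1, (1.2) and $\varrho\le1+Cd^{-1/2}$ hold. The proof of Theorem 1.3 is then deterministic, hence uniform in $\lambda$. We may assume $\lambda\le\log N$, since $\|H\|$ and all $\Lambda_x$ are $O(\sqrt{\log N})$.

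For $\lambda$ as in (R) or (L), put
$$u=u(\lambda),\qquad g_j=(1+c_j/u)/\lambda,\qquad\theta=1-1/|u|.$$
From $\lambda^2=c_1+c_2+u+1/u$ and $c_1c_2=1$, we get
$$g_1g_2=\frac1u,\qquad\lambda=\frac1{g_j}+c_jg_{\bar\jmath},\qquad\lambda-\alpha_xg_{\bar x}=g_{\bar x}(u-u_x).\tag{3.1}$$
In case (R), $g_1,g_2>0$. In case (L), $g_1>0>g_2$. The distance from $\lambda^2$ to the square of the adjacent edge is $|u|\theta^2$. Thus in both cases
$$|g_j|\asymp1/\lambda,\qquad|u|\asymp\lambda^2,\qquad\theta\asymp\sqrt\sigma,\qquad\Lambda'(u)\asymp\sqrt\sigma/\lambda.\tag{3.2}$$

### 3.1 Profiles from nonbacktracking walks

Let $U=\{x:|u_x|>\delta\}$ and $U_j=U\cap V_j$. Call a nonbacktracking walk $x_0,\dots,x_\ell$ with $\ell\ge1$ *admissible* if $x_0$ is its only term in $U$. Give it the weight $\prod_{i=1}^\ell(g_{x_i}/\sqrt d)$.

Let $F_\ell$ be the $U^c\times U$ matrix whose $(y,x)$ entry is the total weight of admissible walks of length $\ell$ from $x$ to $y$. In block form with respect to $U\sqcup U^c$, set
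$$F=\sum_{\ell=1}^rF_\ell,\qquad\Phi=\begin{pmatrix}I\\F\end{pmatrix},\qquad\mathcal D=\operatorname{diag}\big(g_{\bar x}(u-u_x)\big)_{x\in U},\qquad\Omega=\operatorname{diag}\Big(1+\frac{\alpha_x}{\lambda^2}\Big)_{x\in U}.$$
The weight $\Omega$ accounts for the unbounded $\alpha_x$ that occur when $d=o(\log N)$.

**Lemma 3.1 (Profiles).** There is $c_*>0$ such that, if $\sqrt\varepsilon\le\delta\le c_*\sigma$, then
$$(\lambda-H)\Phi=\begin{pmatrix}\mathcal D+E\\R\end{pmatrix},\qquad\|E\|\le\frac{C\varepsilon}\delta,\quad\|F\Omega^{-1/2}\|\le\frac C{\sqrt\sigma},\quad\|R\Omega^{-1/2}\|\le\frac{C\varepsilon}{\sqrt\sigma}.$$

*Proof.* Put $k=d\varepsilon^2/\delta^2$, so that $c\le k\le d\varepsilon$. By Lemma A.1(c), at most $C^\ell k$ nonbacktracking walks of length $\ell\le2r+2$ lead from any given vertex to $U$.

*Norms.* Let $Q=\operatorname{diag}(u_y)_{y\notin U}$. We claim that for $\ell\le r+1$,
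$$\|F_\ell\Omega^{-1/2}\|\le Ce^{-\theta\ell/4},\qquad\|QF_\ell\Omega^{-1/2}\|\le C\varepsilon e^{-\theta\ell/4}.\tag{3.3}$$
Fix $x=x_0\in U$. The number
$$\pi_\ell=\prod_{i=1}^\ell g_{x_i}^2\prod_{i=1}^{\ell-1}(c_{x_i}+\delta)$$
depends only on $\ell$ and the class of $x$. For small $c_*$,
$$(c_1+\delta)(c_2+\delta)g_1^2g_2^2\le(1+C\delta)(1-\theta)^2\le e^{-\theta},$$
so $\pi_\ell\le C\lambda^{-2}e^{-\theta\ell/2}$. A vertex $y\notin U$ has degree at most $(c_y+\delta)d$. Hence the admissible length-$\ell$ extensions of a given walk of length $i\ge1$ have total squared weight at most $(C/d)^i\pi_\ell$.

The matrices $F_\ell^{\mathsf T}F_\ell$ and $F_\ell^{\mathsf T}Q^2F_\ell$ are sums over pairs of admissible walks with a common endpoint. The two walks in such a pair have the same weight. We separate two cases.

- *Equal walks* give diagonal matrices. The $x$ entry of the first is at most $C\alpha_x\pi_\ell$. For the second, Lemma A.1(a) bounds the sum of $u_y^2$ over the last step by $Cd\varepsilon^2$, so the entry is at most $C\varepsilon^2(1+\alpha_x)\pi_\ell$.
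- *Distinct walks* agree from some step $i\ge1$ onward and differ at step $i-1$. Following the first to step $i$ and returning along the second gives a nonbacktracking walk of length $2i$ from $x$ to $U$. So the sum of row $x$ is at most $\sum_{i\ge1}C^{2i}k(C/d)^i\pi_\ell\le C(k/d)\pi_\ell$. Inserting $Q^2$ multiplies this bound by $\delta^2$.

Since $k/d\le1$ and $\delta^2k/d=\varepsilon^2$, the Schur test proves (3.3). Summing over $\ell$ bounds $F$.

*Centering.* The rows of $\Phi$ vanish outside the $r$-neighborhood of $U$. By Lemma A.1(a,b), this set has at most $Ne^{-c\sqrt{\log N}}$ vertices. Also $\|\Phi\|$ is at most a power of $\log N$. Therefore $\|(\mathbb EA)\Phi\|\le\varepsilon$, and we may replace $H$ by $\hat A=A/\sqrt d$.

*Rows outside $U$.* Let $D_y^\circ$ count the neighbors of $y$ outside $U$, and put $\beta_{\ell,y}=(D_y^\circ-\mathbf 1_{\ell\ge2})/d$. An additional step either extends a walk or backtracks. With $F_0=0$, this gives, for $y\notin U$ and $x\in U$,
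$$\hat A_{yx}=g_y^{-1}(F_1)_{yx},\qquad(\hat A^{(U)}F_\ell)_{yx}=g_y^{-1}(F_{\ell+1})_{yx}+g_{\bar y}\beta_{\ell-1,y}(F_{\ell-1})_{yx}.$$
By (3.1), the sum over $\ell$ telescopes:
$$((\lambda-\hat A)\Phi)_{yx}=\sum_{\ell=1}^{r-1}g_{\bar y}(c_y-\beta_{\ell,y})(F_\ell)_{yx}+c_yg_{\bar y}(F_r)_{yx}-g_y^{-1}(F_{r+1})_{yx}.$$
Here $|c_y-\beta_{\ell,y}|\le|u_y|+Ck/d\le|u_y|+C\varepsilon$. By (3.3), the sum contributes at most $C\varepsilon/\theta$ to $\|R\Omega^{-1/2}\|$. The last two terms contribute at most $C\lambda e^{-\theta r/4}\le\varepsilon$, because $\theta r\ge c(\log N)^{1/8}$.

*Rows in $U$.* These form the matrix $\lambda-\hat A_{UU}-\hat A_{UU^c}F$. The row sums of $(A_{UU})^2$ are at most $Ck$, so $\|\hat A_{UU}\|\le C\sqrt{k/d}=C\varepsilon/\delta$.

In $\hat A_{UU^c}F$, the walks $x,y,x$ give the diagonal entries $g_{\bar x}D_x^\circ/d=g_{\bar x}\alpha_x+O(k/d)$. Every other term is a nonbacktracking walk from $U$ to $U$ of some length $\ell\ge2$. The absolute row and column sums of these terms are at most $\sum_{\ell\ge2}C^\ell kd^{-\ell/2}\le Ck/d\le C\varepsilon$. The last identity in (3.1) completes the proof. ∎

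Every vector can be written uniquely as $\Phi a+v$, with $a\in\mathbb R^U$ and $v\in\mathbb R^{U^c}$. In these coordinates, the quadratic form of $\lambda-H$ has the matrix
$$\begin{pmatrix}\mathcal D+E+F^{\mathsf T}R&R^{\mathsf T}\\R&\lambda-H^{(U)}\end{pmatrix}.\tag{3.4}$$

### 3.2 The complementary spectrum

**Lemma 3.2 (Signature of the Bethe Hessian).** Suppose $\sigma\ge\sqrt\varepsilon$. There is a real symmetric matrix
$$M=\lambda-H+\operatorname{diag}(u_xg_{\bar x})+Z$$
that is invertible and has the same signature as $\operatorname{diag}(g_x)$. Row $x$ of $Z$ has absolute sum at most $C(1+\alpha_x)/\sqrt d$.

*Proof.* For $0\le t\le1$, define the real symmetric matrix
$$M(t)_{xy}=\frac{\mathbf 1_{x=y}}{g_x}\Big(1+\sum_v\frac{t^2H_{xv}^2}{u-t^2H_{xv}^2}\Big)-\frac{utH_{xy}}{u-t^2H_{xy}^2}.$$
Choose complex square roots $\sqrt{g_1},\sqrt{g_2}$, and put $J=\operatorname{diag}(\sqrt{g_x})$ and $\zeta=1/(\sqrt{g_1}\sqrt{g_2})$. Then $\zeta^2=u$. For $t>0$, $JM(t)J$ is the matrix in (P1) at the parameter $\zeta/t$.

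We have $|\zeta|\ge1+c\varepsilon^{1/4}>\varrho$, so every $M(t)$ is invertible. Thus $M=M(1)$ has the signature of $M(0)=\operatorname{diag}(1/g_x)$. The bound on $Z$ follows from (3.1), $H_{xy}^2\le1/d$, and $\sum_vH_{xv}^2=\alpha_x+O((1+\alpha_x)/d)$. ∎

From now on $\lambda$ is exterior and $\delta=c_0\sigma$, where $c_0\le c_*/4$ is a small constant. We take $C_1\ge1/c_0$, so that $\delta\ge\sqrt\varepsilon$.

**Lemma 3.3 (The minor has no outliers).** In case (R), $\|H^{(U)}\|\le\lambda_{\rm R}+\sigma/2$. In case (L), $H^{(U)}$ has exactly $m-|U_2|$ positive eigenvalues, and all exceed $\lambda_{\rm L}-\sigma/2$.

*Proof. Right edge.* Apply Lemma 3.2 at $\lambda'=\lambda_{\rm R}+\sigma/4$. The matrix $M$ is positive definite, and so is its restriction to $U^c$. Therefore
$$H^{(U)}\preceq\lambda'+C\delta+Cd^{-1/2}\le\lambda_{\rm R}+\sigma/2$$
for small $c_0$. The spectrum of $H^{(U)}$ is symmetric about zero.

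*Left edge.* Apply Lemmas 3.1 and 3.2 at $\lambda'=\lambda_{\rm L}-\sigma/4$, with the same set $U$. Here all $\alpha_x$ are bounded, so $\|\Omega\|\le C$ and $\|Z\|\le C\varepsilon$. The matrix $M$ has exactly $n$ positive eigenvalues.

The form of $H^{(U)}$ vanishes on vectors supported in $V_1$, so $H^{(U)}$ has at most $m-|U_2|$ positive eigenvalues. Suppose that fewer than $m-|U_2|$ exceed $\lambda_{\rm L}-\sigma/2$. Then there is a subspace $\mathcal Y\subset\mathbb R^{U^c}$ of dimension $n-|U_1|+1$ on which $\lambda'-H^{(U)}\succeq\sigma/4$.

Take $w=\Phi a+v$, with $a$ supported on $U_1$ and $v\in\mathcal Y$. Put $T=\|a\|^2+\sigma\|v\|^2$. By Lemma 3.1,
$$\|w\|^2\le CT/\sigma,\qquad|a^{\mathsf T}(E+F^{\mathsf T}R)a|+2|v^{\mathsf T}Ra|\le C\sqrt\varepsilon\,T.$$
For $x\in U_1$, we have $\mathcal D_{xx}+u_xg_{\bar x}=1/g_1\ge c$, *whatever the degree of $x$*. Outside $U$, we have $|u_xg_{\bar x}|\le C\delta$. So (3.4) gives
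$$w^{\mathsf T}Mw\ge c\|a\|^2+\frac\sigma4\|v\|^2-C\sqrt\varepsilon\,T-C(\delta+\varepsilon)\frac T\sigma\ \ge\ \big(c-Cc_0-C\sqrt\varepsilon\big)T.$$
For small $c_0$, this makes $M$ positive definite on a space of dimension $|U_1|+\dim\mathcal Y=n+1$, a contradiction. ∎

### 3.3 Outlier locations and semilocalization

*Proof of Theorem 1.3.* By Lemma 3.3, $\|(\lambda-H^{(U)})^{-1}\|\le C/\sigma$. The Schur complement of the lower right block in (3.4) is
$$S=\mathcal D+E+F^{\mathsf T}R-R^{\mathsf T}(\lambda-H^{(U)})^{-1}R.$$
Lemma 3.1 and $\varepsilon\le\sigma^2$ give
$$\|\Omega^{-1/2}(S-\mathcal D)\Omega^{-1/2}\|\le C\varepsilon/\sigma.\tag{3.5}$$

*Separation.* Let $0<\Delta\le\sigma$ and $\mathcal W=\mathcal W_{\lambda,\Delta}$. Then $\mathcal W\subset U$, and $\Omega_{xx}\le C$ on $\mathcal W$. In case (L), $\mathcal W\subset U_2$.

The estimate for $\Lambda'$ in (3.2) persists within distance $c\lambda\sqrt\sigma$ of $u$. Hence $x\notin\mathcal W$ forces $|u_x-u|\ge c\lambda\Delta/\sqrt\sigma$. By (3.2) again, $|\mathcal D_{xx}|\asymp|u_x-u|/\lambda$ and $\Omega_{xx}\le C(1+|u_x-u|/\lambda^2)$. Therefore
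$$|\mathcal D_{xx}|/\Omega_{xx}\ge c\Delta/\sqrt\sigma\qquad(x\in U\setminus\mathcal W).\tag{3.6}$$

*Part 1.* Take $\Delta=C\varepsilon/\sqrt\sigma$, with $C$ so large that the right side of (3.6) exceeds that of (3.5). Then $n_-(S)$ lies between $s$ and $s+|\mathcal W|$, where
$$s=\#\{x\in U\setminus\mathcal W:\mathcal D_{xx}<0\}.$$
Sylvester's law of inertia gives $n_-(\lambda-H)=n_-(\lambda-H^{(U)})+n_-(S)$.

In case (R), this reads $\mathcal N(\lambda)=n_-(S)$. Moreover $\mathcal D_{xx}<0$ exactly when $u_x>u$.

In case (L), it reads $\mathcal N(\lambda)=|U_2|-n_-(S)$. On $U_1$ we have $\mathcal D_{xx}>0$, because $g_2<0$ and $u_x>-1>u$. On $U_2$, $\mathcal D_{xx}>0$ exactly when $u_x<u$.

Every vertex with $|u_x|>1$ belongs to $U$, so part 1 follows in both cases.

*Part 2.* We may assume $\Delta\ge C\varepsilon/\sigma$, since otherwise the bound is trivial. Write $w=\Phi a+v$, so that $a=w|_U$. By (3.4),
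$$Sa=0,\qquad v=-(\lambda-H^{(U)})^{-1}Ra.$$
Put $\tilde a=\Omega^{1/2}a$. By (3.5), $\|\Omega^{-1}\mathcal D\tilde a\|\le C(\varepsilon/\sigma)\|\tilde a\|$. Then (3.6) gives
$$\|\tilde a|_{U\setminus\mathcal W}\|\le\frac{C\varepsilon}{\sqrt\sigma\,\Delta}\|\tilde a\|\le\frac12\|\tilde a\|.$$
Thus $\|\tilde a\|\le2\|\tilde a|_{\mathcal W}\|\le C$, and Lemma 3.1 yields
$$\|w-\Phi(a|_{\mathcal W})\|\le\|\Phi(a|_{U\setminus\mathcal W})\|+\|v\|\le\frac{C\varepsilon}{\sigma\Delta}+\frac{C\varepsilon}{\sigma^{3/2}}\le\frac{C\varepsilon}{\sigma\Delta}.$$
The vector $\Phi(a|_{\mathcal W})$ is supported within distance $r$ of $\mathcal W$. ∎

*Proof of Corollary 1.4.* Put $t=C'\varepsilon\xi^{-1/8}=C'\xi^{7/8}/\log d$, with $C'$ large. Since $\xi\ge\varepsilon$ and $\varepsilon$ is small, the points $\Lambda_i^{\rm R}\pm t$ are exterior and have $\sigma\ge\xi^{1/4}/16$. At these points, the width in Theorem 1.3(1) is less than $t$. Therefore
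$$\mathcal N(\Lambda^{\rm R}_i+t)<i\le\mathcal N(\Lambda^{\rm R}_i-t).$$
Similarly, $\mathcal N(\lambda_{\rm R}+\xi^{1/4})\le k$. This proves part 1.

For part 2, $b\mathcal I(0)>1$, so we can choose $\lambda_0$ with $b\mathcal I(2\lambda_0)>1$. By (A.1), with probability at least $1-CN^{-c}$ no $\Lambda_x$ is below $2\lambda_0$. The same argument then applies in case (L). ∎

*Proof of Corollary 1.5.* Take $\Delta=C\varepsilon/\sigma$, which is at most $\sigma/2$ for large $C_1$. By Theorem 1.3(2), the $r$-neighborhood $Y$ of $\mathcal W_{\lambda,\Delta}$ carries at least half the mass of $w$. Hölder's inequality gives $\|w\|_q^2\ge\frac12|Y|^{2/q-1}$. By Lemma A.1(a), (A.1) and (A.3),
$$|Y|\le(C\log N)^{r+1}\big(Ne^{-d\mathcal I(\lambda_*)}+\log N\big).$$
Since $\log\log N\le2\log d$, this proves (1.1).

If $d=b\log N$, use $\Delta\le C\sqrt\varepsilon\to0$ and the uniform continuity of $\rho(\cdot,b)$. If $d=o(\log N)$, then $\log N-d\mathcal I(\lambda_{\rm R})$ and $d(\mathcal I(\lambda_*)-\mathcal I(\lambda_{\rm R}))\ge cd\sqrt\sigma\ge cd^{7/8}$ both dominate $d^{1/4}\log d$. ∎

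## 4. Proofs of Transition Theorems

*Proof of Theorem 1.6. Outlier counts.* Near a fixed $\lambda$, the width in Theorem 1.3(1) is $O(\varepsilon)=o(\delta_N)$. Subtracting the counts at the two ends of the window places the number of singular values between $|\mathcal W_{\lambda,\delta_N/2}|$ and $|\mathcal W_{\lambda,2\delta_N}|$.

Each of these sets corresponds to an interval of values $u_x$ around $u(\lambda)$, of length comparable to $\delta_N\gg1/d$. By (A.2), its expected size is
$$N^{1-b\mathcal I(\lambda)+o(1)}=N^{\rho(\lambda,b)+o(1)}.$$
Here the class $V_2$ dominates on the right, and is the only class that contributes on the left. Since $\rho(\lambda,b)>0$, (A.3) proves part 2.

*Spectral boundaries.* We have $b\mathcal I(\lambda_{\rm R}(b)+t/2)>1$. By (A.1), $\mathcal N_0(\lambda_{\rm R}(b)+t/2)=0$ with probability at least $1-CN^{-c}$. Theorem 1.3(1) then gives $\lambda_1\le\lambda_{\rm R}(b)+t$. The bound $\lambda_m\ge\lambda_{\rm L}(b)-t$ follows in the same way, and is trivial if $\lambda_{\rm L}(b)\le t$.

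If a boundary differs from the corresponding bulk edge, the opposite inequality follows from part 2. Otherwise, it suffices to find singular values arbitrarily near any fixed $\lambda\in(\lambda_{\rm L},\lambda_{\rm R})$. Choose $\kappa$ so that $z=\lambda+iN^{-1+\kappa}\in\mathbf S$, and a vertex with $|u_x|\le\sqrt\varepsilon$, which exists by Lemma A.1(b). Theorem 2.1 gives $\operatorname{Im}G_{xx}(z)\ge c$. A fixed spectral gap around $\lambda$ would instead give $\operatorname{Im}G_{xx}(z)=O(N^{-1+\kappa})$. ∎

## Appendix A. Properties of Bipartite Erdős–Rényi Graphs

Degrees within one class are independent binomial variables with mean $c_jd+O(d/N)$. For $x\in V_j$, Chernoff's bound gives
$$\mathbb P(u_x\ge v)\le Ce^{-dI_j(v)}\ \ (v\ge0),\qquad\mathbb P(u_x\le v)\le Ce^{-dI_j(v)}\ \ (-c_j<v\le0).\tag{A.1}$$
For attainable $v$ in a bounded range, Stirling's formula gives
$$\mathbb P(u_x=v)=e^{-dI_j(v)+O(\log d)}.\tag{A.2}$$
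Let $X$ count the vertices of one class whose degree lies in a given interval. By Bernstein's inequality and a union bound, w.o.p. for all intervals simultaneously,
$$\tfrac12\mathbb EX-C\log N\le X\le2\,\mathbb EX+C\log N.\tag{A.3}$$

**Lemma A.1.** W.o.p., the following hold for every $x$ and every $\delta\in[\sqrt\varepsilon,1]$, with $U=\{y:|u_y|>\delta\}$.

**(a)** $D_x\le C\log N$ and $\sum_{y\sim x}(u_y^2\wedge1)\le Cd\varepsilon^2$.

**(b)** $|U|\le Ne^{-c\sqrt{\log N}}$.

**(c)** For $1\le\ell\le2r+2$, at most $C^\ell d\varepsilon^2/\delta^2$ nonbacktracking walks of length $\ell$ lead from $x$ to $U$.

*Proof.* (a) The degree bound follows from (A.1). Given the neighborhood of $x$, the variables $D_y-1$, $y\sim x$, are independent binomials. By Bernstein's inequality, each variable $d(u_y^2\wedge1)$ has a uniformly exponential tail. So the conditional expectation of $\exp(cd\sum_{y\sim x}(u_y^2\wedge1))$ is at most $C^{D_x}\le N^C$. Apply Markov's inequality.

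(b) Use (A.1), (A.3) and $d\delta^2\ge d\varepsilon=\sqrt{\log N}$.

(c) It suffices to treat dyadic $\delta\in[\sqrt\varepsilon/2,1]$. Explore the ball of radius $2r+2$ about $x$ breadth first. Processing a vertex reveals its edges to all unprocessed vertices. Stop if more than
$$P=(C\log N)^{2r+4}=e^{o(\sqrt{\log N})}$$
vertices are discovered; by (a), w.o.p. this does not happen.

Call a revealed edge *surplus* if it leads to a vertex already discovered. At most $P^2$ pairs are tested for this, so $s$ surplus edges occur with probability at most $(P^2p)^s$. W.o.p. there are fewer than $s$, for a large constant $s$.

Flag a processed vertex $y$ if its number of newly revealed edges differs from $c_yd$ by more than $\delta d/2$. This number is conditionally binomial with mean $c_yd+o(1)$, so a flag has conditional probability at most $2e^{-cd\delta^2}$. The probability of $k$ flags is therefore at most
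$$(2Pe^{-cd\delta^2})^k\le e^{-cd\delta^2k/2}.$$
So w.o.p. there are at most $C\log N/(d\delta^2)=Cd\varepsilon^2/\delta^2$ flags. At most $s$ edges at a vertex are revealed before it is processed. Hence every vertex of $U$ in the ball is flagged.

Finally, a nonbacktracking walk with given endpoints is determined by the sequence of oriented surplus edges it crosses. Between crossings, it must follow the unique path in the exploration tree. There are therefore at most $(2s+1)^\ell$ such walks of length $\ell$ from $x$ to each vertex of $U$. ∎

## References

[ADK1] J. Alt, R. Ducatez, A. Knowles, *Extremal eigenvalues of critical Erdős–Rényi graphs*, Ann. Probab. 49 (2021).

[ADK2] J. Alt, R. Ducatez, A. Knowles, *Delocalization transition for critical Erdős–Rényi graphs*, Comm. Math. Phys. 388 (2021).

[AW] J. Alt, S. Wald, *Delocalized region of bipartite Erdős–Rényi graphs*, arXiv:2610.42088.

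[BBK] F. Benaych-Georges, C. Bordenave, A. Knowles, *Spectral radii of sparse random matrices*, Ann. Inst. H. Poincaré Probab. Statist. 56 (2020), 2141–2161.

[BK] T. Buc-d'Alché, A. Knowles, *Semilocalization for inhomogeneous random graphs*, arXiv:2604.11682.

[DW] I. Dumitriu, H.-X. Wang, *Singular vectors of sparse random rectangular matrices: Transition between delocalized and semilocalized phases*, arXiv preprint, October 2026.

[DWWZ] I. Dumitriu, H.-X. Wang, Z. Wang, Y. Zhu, *Singular values of sparse random rectangular matrices: Emergence of outliers at criticality*, preprint, 2025.

[DZ] I. Dumitriu, Y. Zhu, *Extreme singular values of inhomogeneous sparse random rectangular matrices*, Bernoulli 30 (2024), 2904–2931.

[EKYY] L. Erdős, A. Knowles, H.-T. Yau, J. Yin, *The local semicircle law for a general class of random matrices*, Electron. J. Probab. 18 (2013).

[HKM] Y. He, A. Knowles, M. Marcozzi, *Local law and complete eigenvector delocalization for supercritical Erdős–Rényi graphs*, Ann. Probab. 47 (2019).

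[SKZ] A. Saade, F. Krzakala, L. Zdeborová, *Spectral clustering of graphs with the Bethe Hessian*, Advances in Neural Information Processing Systems 27 (2014).

[W] H.-X. Wang, 2026 work on nonbacktracking matrices of regularized random graphs, as cited in [DW].
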